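\documentclass[a4paper,11pt]{article}
\usepackage{framed,amsmath,amsthm,amssymb,fullpage}
\usepackage[T1]{fontenc}
\DeclareMathOperator{\reach}{reach}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\diff}{diff}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\BPP}{\mathsf{BPP}}
\newtheorem{obs}{Observation}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{lma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{openproblem}{Open Problem}

\title{A quasi-polynomial threshold for minimising reachability\\ in temporal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The size of an outbreak in a contact network depends on the order in which the contacts occur. Enright, Meeks and Skerman introduced the problem of ordering the edges of a graph so as to minimise the largest number of vertices reachable from one source. When the optimum is $k$, their algorithm guarantees reachability at most $2^k$.

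We show that the best guarantee available in polynomial time is quasi-polynomial in $k$. We give a randomised algorithm that achieves reachability $2^{(\log k)^{3+o(1)}}$ on every graph, and prove that $2^{(\log k)^{2-\varepsilon}}$ cannot be achieved unless $\NP\subseteq\BPP$. If any fixed fraction of the contacts may be cancelled, we determine the exponent exactly: it is $2$.

The algorithm rests on a structural theorem: up to a quasi-polynomial, the optimum is determined by the expansion of small vertex sets in the static graph.
\end{abstract}

\section{Introduction}

In a temporal graph each edge is available only at certain times, and an infection can travel only along paths whose edges occur in chronological order. The number of vertices reachable from a source therefore bounds the size of an outbreak starting there. Several ways of reducing this number have been studied, including the deletion of contacts \cite{EMMZ} and their postponement \cite{DP,MRZ}; see \cite{Meeks} for a recent survey of algorithms on temporal graphs.

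Enright, Meeks and Skerman \cite{EMS}, motivated by livestock trading, proposed keeping every contact and choosing the order in which the contacts take place. For independently schedulable edges, they proved that the best order is $\NP$-hard to approximate within any factor less than $31/30$. They also showed that scheduling the classes of a proper edge colouring one after another gives reachability at most $2^{\Delta+1}$, where $\Delta$ is the maximum degree, and asked whether a constant-factor approximation exists.

The optimum $k$ is at least $\Delta+1$, so their algorithm guarantees reachability $2^k$. An edge colouring really can be this wasteful. On a deep tree with internal degrees $\Delta$ it can give reachability $2^\Delta$, although the optimum is at most $\Delta^2+1$. We know of no better published guarantee for general graphs.

This leaves open two basic questions. Which networks admit a schedule under which every outbreak is small? And, when such a schedule exists, how good a schedule can be found efficiently? We answer both up to the constant in the exponent of a quasi-polynomial.

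Sections \ref{sec:notation}--\ref{sec:summary} set out the model, the problems and our results. Section \ref{sec:singleton} treats independently schedulable edges. Section \ref{sec:general} shows that no comparable guarantee is possible when edges must be scheduled in classes.

\subsection{Model, notation and preliminary observations}\label{sec:notation}

Graphs are finite, simple and undirected, and input graphs have at least one edge. We write $[n]=\{1,\dots,n\}$, and $\log$ denotes the logarithm to base two.

An \emph{ordering} of $G=(V,E)$ is a bijection $t\colon E\to[|E|]$. A walk is \emph{temporal} if the times of its edges strictly increase. The set $\reach(v)$ consists of the endpoints of temporal walks from $v$, including $v$ itself; using paths in place of walks gives the same set. The \emph{maximum reachability} of $t$ is $\max_v|\reach(v)|$, and $\opt(G)$ is its minimum over all orderings.

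\begin{obs}\label{obs:basic}
We have $\Delta(G)<\opt(G)$, and $\opt(H)\le\opt(G)$ for every subgraph $H$ of $G$.
\end{obs}

An \emph{$s$-packing} is a family of pairwise disjoint vertex sets, each of size at most $s$. It \emph{covers} an edge if one of its sets contains both endpoints. The next observation is a special case of \cite[Lemma 4]{EMS}.

\begin{obs}\label{obs:product}
The edges covered by a list of $r$ $s$-packings can be ordered with maximum reachability at most $s^r$.
\end{obs}

Indeed, sort the edges by the first packing that covers them. Each packing then multiplies the number of vertices reached from a source by at most $s$.

A \emph{weighting} is a function $\omega\colon E\to\mathbb{R}_{\ge0}$ that is not identically zero. Let $d(v)$ be the weight of the edges at $v$. For $S\subseteq V$, let $d(S)=\sum_{v\in S}d(v)$, and let $\omega(S)$ be the weight of the edges inside $S$. Whenever a weighting is under discussion, we ignore edges of weight zero and vertices with $d(v)=0$. A non-empty set $S$ is \emph{$\gamma$-cohesive} if $\omega(S)\ge\gamma\,d(S)$; equivalently, its edge expansion is at most $1-2\gamma$.

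\begin{obs}\label{obs:level}
Let $f\colon V\to\mathbb{R}_{\ge0}$ satisfy
\[
\sum_{uv\in E}\omega(uv)\min\{f(u),f(v)\}\ \ge\ \gamma\sum_{v\in V}d(v)f(v)\ >\ 0 .
\]
Then $\{v:f(v)>x\}$ is $\gamma$-cohesive for some $x\ge0$.
\end{obs}

This holds because the two sums are the integrals over $x$ of $\omega(\{f>x\})$ and $d(\{f>x\})$.

The \emph{$\gamma$-core} of a set $B$ is the largest $C\subseteq B$ in which every vertex $v$ sends weight at least $\gamma\,d(v)$ to $C$. It is found by repeatedly deleting vertices that violate this condition. If every vertex of a non-empty set $S\subseteq B$ is deleted, then $\omega(S)<\gamma\,d(S)$. This gives the following.

\begin{obs}\label{obs:core}
If $B$ contains a $\gamma$-cohesive set, then its $\gamma$-core is non-empty. Every non-empty $\gamma$-core is $(\gamma/2)$-cohesive.
\end{obs}

\subsection{Problems considered}\label{sec:problems}

Our main subject is the optimisation version of the following problem from \cite{EMS}.

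\begin{framed}
\noindent\textbf{\textsc{Singleton Min-Max Reachability Temporal Ordering}}\\
\textit{Input:} A graph $G$ and a positive integer $k$.\\
\textit{Question:} Is $\opt(G)\le k$?
\end{framed}

We also consider a relaxation that combines rescheduling with deletion. Here an algorithm may cancel a fixed fraction of the edges before ordering the rest, and is still compared with $\opt(G)$.

In the general problem, \textsc{Min-Max Reachability Temporal Ordering}, the input includes a list of edge classes. The classes receive distinct times, and an edge is active at the time of each class containing it.

\subsection{Summary of results}\label{sec:summary}

Write $k=\opt(G)$. Our main algorithmic result (Theorem \ref{thm:alg}) finds, in expected polynomial time, an ordering of any graph with maximum reachability
\[
2^{O\left((\log k)^3(\log\log k)^2\right)}.
\]
The degree of the polynomial running time does not depend on $k$. If a fixed fraction of the edges may be cancelled, however small, a deterministic algorithm achieves $2^{O((\log k)^2\log\log k)}$.

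Conversely, unless $\NP\subseteq\BPP$, no efficient algorithm achieves $2^{(\log k)^{2-\varepsilon}}$, even if it may cancel $99\%$ of the edges (Theorem \ref{thm:hard}). Thus the optimal exponent of $\log k$ is exactly $2$ in the relaxed problem. For the original problem it lies between $2$ and $3$; we do not close this gap. The lower bound uses the recent theorem of Fei, Minzer and Wang on $4$-to-$1$ games \cite{FMW}.

The algorithm comes from a characterisation (Theorem \ref{thm:static}). If $\opt(G)\le k$, then every weighting has an $\Omega(1/\log k)$-cohesive set of at most $k$ vertices. In the other direction, this static condition and a degree bound of $k$ imply $\opt(G)\le k^{O(\log^2k)}$.

\section{Singleton edge classes}\label{sec:singleton}

We prove the lower bound in Section \ref{sec:hard}, the characterisation in Section \ref{sec:bounds}, and the algorithmic results in Section \ref{sec:alg}. The last two sections do not depend on the first.

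\subsection{Hardness of approximation}\label{sec:hard}

\begin{thm}\label{thm:hard}
Fix $\varepsilon,\eta\in(0,1)$, and let $k$ be a sufficiently large constant. Unless $\NP\subseteq\BPP$, no randomised polynomial-time algorithm distinguishes between graphs $G$ of the following two kinds:
\begin{enumerate}
\item $\opt(G)\le k$;
\item every subgraph $H$ with at least $\eta|E(G)|$ edges has $\opt(H)>2^{(\log k)^{2-\varepsilon}}$.
\end{enumerate}
\end{thm}

We reduce from the following promise problem.

\begin{framed}
\noindent\textbf{\textsc{Gap $4$-to-$1$ Games}}\\
\textit{Input:} A bipartite multigraph with vertex classes $Y$ and $Z$, and for each edge $e$ a map $\pi_e\colon[4R]\to[R]$ whose fibres all have size four. A labelling $Y\to[4R]$, $Z\to[R]$ \emph{satisfies} $e=yz$ if $\pi_e$ maps the label of $y$ to the label of $z$.\\
\textit{Question:} Can all edges be satisfied, or does every labelling satisfy at most a fraction $\xi$ of them?
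\end{framed}

For every $\xi>0$ this is $\NP$-hard, with $R$ bounded by a constant depending on $\xi$ \cite{FMW}. We may assume that there are no isolated vertices and that all vertices of $Z$ have the same degree. To arrange this, let $Q$ be the number of edges and replace each $z$ by $\deg(z)$ copies. Give each copy $Q$ edges, by repeating each edge at $z$ either $\lfloor Q/\deg(z)\rfloor$ or $\lceil Q/\deg(z)\rceil$ times. This preserves satisfiability and at most doubles $\xi$.

The vertices of our final graph will be paths of $m$ points in an auxiliary graph of large girth. In a good ordering, a vertex that moves its activity by $h$ points along its path pays a factor of roughly $2^h$ in reachability. A satisfying labelling supplies a common clock, under which each vertex moves a total distance of about $m$. Without such a clock, the necessary distance is about $m^2$.

\subsubsection{An intermediate problem}

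An \emph{$m$-tuple system} is a finite set $X$ with a non-empty list $\mathcal X$ of tuples from $X^m$, in which every element of $X$ occurs.

The system is \emph{$M$-schedulable} if there is a map $\tau\colon X\to\{0,\dots,M-1\}$ such that
\[
|\tau(x_i)-\tau(x_j)|\ge|i-j|\qquad\text{for all $(x_1,\dots,x_m)\in\mathcal X$ and $i,j\in[m]$.}
\]
Given $F\colon X\to[0,1]$, choose a tuple uniformly from $\mathcal X$ and \emph{mark} each position $i$ independently with probability $F(x_i)$. Let $\bar F$ be the expected fraction of positions marked, and let $N_h$ be the largest number of marks in an interval of at most $h$ positions. The system is \emph{$A$-scattered} if
\[
\E N_h\le A(1+h\bar F)\qquad\text{for all $F$ and all $h\ge1$.}
\]

\begin{lma}\label{lma:tuples}
For every $\varepsilon>0$ and every sufficiently large constant $m$, it is $\NP$-hard to distinguish $\lfloor m^{1+\varepsilon}\rfloor$-schedulable $m$-tuple systems from $m^\varepsilon$-scattered ones.
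\end{lma}

The proof follows the long-code method of Dinur, Mossel and Regev \cite{DMR} (see also \cite{GS}), with a new test distribution. We need two preliminary lemmas.

For a function $g$ on a product probability space, with Efron--Stein decomposition $g=\sum_Sg_S$, put $\Inf_a^{\le K}(g)=\sum_{S\ni a,\,|S|\le K}\|g_S\|_2^2$. The \emph{maximal correlation} of two random variables is the largest correlation between a function of one and a function of the other.

\begin{lma}[Mossel \cite{Mossel}]\label{lma:mossel}
Let $(A,B)$ be a pair of finitely valued random variables with maximal correlation at most $\rho\le1/2$. For every $\zeta>0$ there are $\kappa>0$ and $K$ such that the following holds for all $R$. Let $(A^a,B^a)$, for $a\in[R]$, be independent copies of $(A,B)$. Let $g$ and $g'$ be $[0,1]$-valued functions of $(A^a)_a$ and $(B^a)_a$ respectively. If $\Inf_a^{\le K}(g)\le\kappa$ for every $a$, then
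\[
\E[gg']\le(\E g\cdot\E g')^{1/(1+\rho)}+\zeta .
\]
\end{lma}

Theorem 1.14 and Proposition 1.15 of \cite{Mossel} give this with ordinary influences, and with a Gaussian quadrant probability as the main term. That probability is at most $(\E g\cdot\E g')^{1/(1+\rho)}$ by two-function hypercontractivity \cite{OD}. To pass to low-degree influences, replace $g$ by $\sum_S(1-\gamma)^{|S|}g_S$ for a small $\gamma>0$. This function takes values in $[0,1]$, has the same mean, and has influences at most $\kappa+(1-\gamma)^{2K}$. The replacement changes $\E[gg']$ by at most $\max_j\gamma j\rho^j\le\gamma$.

Distances in $\Z_M$ are measured around the cycle.

\begin{lma}\label{lma:column}
For all integers $q,m\ge2$ there are an integer $M=O_q(m^{1+1/q})$ and a random sequence $(A_1,\dots,A_m)$ of elements of $\Omega=\Z_M^4$, whose distribution has rational probabilities, such that:
\begin{enumerate}
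\item[(a)] each $A_i$ is uniform on $\Omega$;
\item[(b)] for $i\ne j$, each entry of $A_i$ is always at distance at least $|i-j|$ from each entry of $A_j$;
\item[(c)] if $|J|<q$ and $i\notin J$, then $A_i$ and $(A_j)_{j\in J}$ have maximal correlation at most $q^{-2}$.
\end{enumerate}
\end{lma}

\begin{proof}
Set $b=\lceil m^{1/q}\rceil$, $\ell=2(100b)^{q+1}$, $w=4q^5$ and $M=64q^4w(w+1)(4\ell+1)$. To \emph{shift} an element of $\Omega$ is to add the same residue to its four entries. For $U\in\Omega$, let $\diff(U)$ be the set of differences between entries of $U$. This set is symmetric, contains $0$, has size at most $13$, and is unchanged by shifts.

We first find integers $t_1,\dots,t_m\in[0,\ell]$, depending only on $\diff(U)$, such that $t_i-t_j$ is at distance at least $|i-j|$ from $\diff(U)$. For each $s\in[q]$, greedily choose integers $\phi_s(0),\dots,\phi_s(b-1)$ in $[0,(100b)^{s+1}]$ whose pairwise differences are at distance at least $3(100b)^s$ from $\diff(U)$. This is possible because each choice excludes fewer than $78(100b)^s$ residues.

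Write $i-1$ in base $b$, with digits $i_1,\dots,i_q$ starting from the least significant, and put $t_i=\sum_s\phi_s(i_s)$. Suppose that $s$ is the most significant digit at which $i-1$ and $j-1$ differ. Then $|i-j|<b^s$, and the lower digits contribute at most $2(100b)^s$ to $t_i-t_j$ in absolute value. So the $t_i$ have the required property. Let $\Phi_i(U)$ be $U$ shifted by $t_i$, and note that $\Phi_i$ is a permutation of $\Omega$.

Call two elements of $\Omega$ \emph{compatible} if every entry of one is at distance more than $2\ell$ from every entry of the other. Choose $U_1,\dots,U_w$ in turn. To choose $U_r$, take a uniform element of $\Omega$ and apply a shift chosen uniformly among those making it compatible with $U_1,\dots,U_{r-1}$. The fraction of shifts excluded is at most $\beta=16w(4\ell+1)/M$. Finally choose $r(1),\dots,r(m)\in[w]$ independently and uniformly, and let
\[
A_i=\Phi_i(U_{r(i)}).
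\]

Each $U_r$ has a uniformly distributed orbit under shifts, and the whole process is invariant under a common shift. So $U_r$ is uniform, which gives (a). Property (b) follows from the choice of the $t_i$ when $r(i)=r(j)$. Otherwise it follows from compatibility, since $\ell\ge m$.

For (c), consider the density of $(U_1,\dots,U_w)$ relative to the uniform distribution. It lies in $[1,(1-\beta)^{-w}]$ on pairwise compatible sequences and vanishes elsewhere. Given all the other terms, $U_r$ therefore has density at most $(1-\beta)^{-w-1}$. Its total variation distance from uniform is thus at most $(w+1)\beta=1/(4q^4)$. Also, $r(i)$ differs from every $r(j)$ with $j\in J$, except with probability at most $q/w=1/(4q^4)$.

Hence, given any value of $B=(A_j)_{j\in J}$, the law of $A_i$ is within $1/(2q^4)$ of uniform. It follows that the operator $\varphi\mapsto\E[\E[\varphi(A_i)\mid B]\mid A_i]$ shrinks the maximum norm of mean-zero functions by a factor of at least $q^4$. The largest eigenvalue of this operator on such functions is the square of the maximal correlation, so (c) holds.
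\end{proof}

\begin{proof}[Proof of Lemma \ref{lma:tuples}]
Fix an integer $q\ge\max\{2,3/\varepsilon\}$, and take $M$ and $\Omega$ from Lemma \ref{lma:column}. For large $m$ we have $M\le m^{1+\varepsilon}$.

Given a game, let $X=Y\times\Z_M^{4R}$. For each edge $e$, order every fibre of $\pi_e$. This identifies each $A\in\Omega^R$ with an element $A^e\in\Z_M^{4R}$, in which coordinate $a$ of $A$ fills the fibre $\pi_e^{-1}(a)$. We generate a tuple as follows.
\begin{enumerate}
\item Choose $z\in Z$ uniformly, and then independent uniform edges $e_i=y_iz$ for $i\in[m]$.
\item Independently for each $a\in[R]$, sample $(A_1(a),\dots,A_m(a))$ as in Lemma \ref{lma:column}.
\item Output the tuple with entries $x_i=(y_i,A_i^{e_i})$.
\end{enumerate}
Since $m$ and $R$ are constants and $Z$ is regular, this is the uniform distribution on a list $\mathcal X$ that can be constructed in polynomial time.

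If a labelling satisfies every edge, let $\tau(y,f)$ be the entry of $f$ indexed by the label of $y$. In any tuple, $\tau(x_i)$ is an entry of $A_i(a)$, where $a$ is the label of $z$. By (b), the system is $M$-schedulable.

Now suppose that no labelling satisfies more than a fraction $\xi$ of the edges, and fix $F\colon X\to[0,1]$. For $z\in Z$ define
\[
g_z(A)=\E_{e=yz}F(y,A^e),\qquad \delta_z=\E g_z,
\]
so that $\E_z\delta_z=\bar F$. Let $\zeta>0$ be small in terms of $q$ and $m$. Take $\kappa$ and $K$ from Lemma \ref{lma:mossel}, valid for all the finitely many pairs in (c), with $\rho=q^{-2}$. Call $z$ \emph{exceptional} if $\Inf_a^{\le K}(g_z)>\kappa$ for some $a$.

\begin{claim}\label{clm:decode}
If $\xi<\kappa^2/(16Km)$, then at most a fraction $1/m$ of $Z$ is exceptional.
\end{claim}
\begin{proof}[Proof of Claim \ref{clm:decode}]
Give each exceptional $z$ such a label $a$, and write $F_y=F(y,\cdot)$. Influences are convex, and the fibres have size four, so
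\[
\kappa<\E_{e=yz}\sum_{a'\in\pi_e^{-1}(a)}\Inf_{a'}^{\le4K}(F_y).
\]
Each of the four terms is at most $1/4$. Thus, for at least a fraction $\kappa/2$ of the edges at $z$, one term is at least $\kappa/8$. Each $F_y$ has at most $8K/\kappa$ coordinates of such large influence; label $y$ by a random one of them, if there is one. If the claim failed, the expected fraction of satisfied edges would exceed $\xi$.
\end{proof}

Fix a non-exceptional $z$, and write $\delta=\delta_z$. For distinct positions $i_1,\dots,i_q$, let $p_l$ be the probability, given $z$, that $i_1,\dots,i_l$ are all marked. Then $p_l=\E\prod_{j\le l}g_z(A_{i_j})$, so $p_1=\delta$ and Lemma \ref{lma:mossel} gives
\[
p_l\le(\delta p_{l-1})^{1/(1+\rho)}+\zeta .
\]
With $\zeta=0$ this recursion would yield $p_q\le\delta^{q/(1+\rho)^q}\le\delta^{q-1}$. By uniform continuity, we can choose $\zeta$, independently of $\delta$, so that
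\[
p_q\le\delta^{q-1}+m^{-q}\le2m(\delta+1/m)^q.
\]

It suffices to consider $h\le m$. At most $mh^q$ sets of $q$ positions lie in intervals of length $h$, so
\[
\E\left[\binom{N_h}{q}\,\middle|\,z\right]\le2m^2(1+h\delta)^q.
\]
Since $N_h\le q+q\binom{N_h}{q}^{1/q}$, Jensen's inequality gives $\E[N_h\mid z]\le q+q(2m^2)^{1/q}(1+h\delta_z)$. By Claim \ref{clm:decode}, the exceptional vertices contribute at most $1$ to $\E N_h$. Averaging over $z$, we obtain $\E N_h\le m^\varepsilon(1+h\bar F)$ for large $m$.
\end{proof}

\subsubsection{Construction of the graph}

Fix $\varepsilon\in(0,1/5)$, a large constant $m$, and an $m$-tuple system $(X,\mathcal X)$. Put
\[
D=m^2,\qquad \theta=2^{m-1}D,\qquad g=2^{m^3}.
\]

A \emph{gadget} is a copy of a fixed graph of girth greater than $g$ with the following structure. Its vertices, called \emph{slots}, form $m$ layers of some common size $N$, and its edges form a $2$-regular bipartite graph between each pair of consecutive layers. Such a graph exists: start with layers of size two, joined by copies of $K_{2,2}$, and use the standard fact that every finite graph has finite covers of arbitrarily large girth. A \emph{thread} is a path in a gadget with exactly one slot in each layer. Each slot lies on $2^{m-1}$ threads.

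Let $C$ be an integer, to be chosen later. For each tuple $(x_1,\dots,x_m)$ in $\mathcal X$, take $CD$ gadgets, and give the slots in their $i$th layers \emph{type} $x_i$. For each occurrence of an element $x$ in the list $\mathcal X$, create $CN$ new vertices of type $x$, called \emph{hubs}. Join each slot to one hub of its own type, chosen uniformly and independently. There are $n=CNm|\mathcal X|$ hubs, $Dn$ slots and $n\theta/m$ threads.

Now delete all hubs whose degree is outside $[D/2,2D]$ or which lie on a cycle of length at most $g$. The resulting graph $T$ has girth greater than $g$ and maximum degree at most $2D$.

The vertices of our instance $G$ are the threads. Two threads are adjacent if they contain distinct slots joined to the same hub $P$ of $T$; we say that this edge is \emph{at} $P$. By the girth condition, an edge determines its hub and its two slots, and no thread has two slots joined to the same hub of $T$. Each hub of $T$ is joined to at most $2\theta$ threads and has at least $\theta^2/10$ edges at it.

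\begin{lma}\label{lma:random}
There is a choice of $C$, polynomial in $|\mathcal X|$, for which the following holds. If the system is $m^\varepsilon$-scattered, then with probability at least $2/3$ both of these statements are true:
\begin{enumerate}
\item[(a)] $|E(G)|\ge n\theta^2/20$;
\item[(b)] for every set $S$ of hubs and every $h\ge1$, the largest number of slots of a thread that are joined to $S$ and lie within $h$ consecutive layers is, on average over all threads, at most $2m^\varepsilon(1+h|S|/n)$.
\end{enumerate}
\end{lma}

\begin{proof}
The degree of a hub is binomial with mean $D$, so it lies outside $[D/2,2D]$ with probability at most $4/D$.

A cycle of length at most $g$ contains $j\ge1$ hubs, linked by $j$ paths inside gadgets. The $2j$ ends of these paths are distinct, because each slot is joined to only one hub. There are at most $(5^gDn)^j$ choices for the paths, and the required $j$ pairs of ends share hubs with probability at most $(CN)^{-j}$. So the expected number of such cycles is at most $\sum_{j\le g}(5^gDm|\mathcal X|)^j$, which does not depend on $C$.

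For a suitable polynomial $C$, the expected fraction of hubs deleted is therefore at most $5/D$. With probability at least $1-10/D$, at least half the hubs survive, and this gives (a).

For (b), fix $S$ and $h\le m$, and consider the joins before any deletions. Let $F(x)$ be the fraction of hubs of type $x$ that lie in $S$. Then $\bar F=|S|/n$, so the average in (b) has expectation at most $m^\varepsilon(1+h|S|/n)$. Changing the hub of one slot changes this average by at most $m/(Dn)$. By McDiarmid's inequality, it exceeds its expectation by more than $1$ with probability at most $e^{-2Dn/m^2}=e^{-2n}$. A union bound over the $m2^n$ pairs $(S,h)$ completes the proof, as the case $h>m$ follows from the case $h=m$.
\end{proof}

\begin{lma}\label{lma:yes}
If the system is $M$-schedulable, then $\opt(G)\le2^{O(M\log m+m)}$.
\end{lma}

\begin{proof}
For a hub $P$, let $\tau(P)$ be the value of $\tau$ on its type. Sort the edges of $G$ by the values of their hubs, breaking ties arbitrarily.

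Suppose that two consecutive edges of a temporal walk are at distinct hubs $P$ and $P'$. These hubs are joined to different slots of one thread, say in layers $i$ and $j$, and $1\le|i-j|\le\tau(P')-\tau(P)$. Their distance in $T$ is at most $|i-j|+2\le3(\tau(P')-\tau(P))$. Hence the last hub of any temporal walk is within distance $3M$ of the first.

For a given source, there are at most $m$ choices for the first hub, then at most $(2D)^{3M+1}$ for the last hub, and then at most $2\theta$ for the final thread.
\end{proof}

\begin{lma}\label{lma:no}
Fix $\eta>0$ and let $m$ be sufficiently large. If (a) and (b) of Lemma \ref{lma:random} hold, then every subgraph $H$ of $G$ with at least $\eta|E(G)|$ edges has $\opt(H)>2^\Lambda$, where $\Lambda=m^{2-5\varepsilon}$.
\end{lma}

\begin{proof}
Suppose that $H$ has an ordering with maximum reachability at most $2^\Lambda$. For $e\in E(H)$, let $A_e$ be the set of vertices on temporal walks whose first edge is $e$, in either direction. This set is connected in $G$, and is contained in the reachability set of each endpoint of $e$. If $e$ and $e'$ share a vertex and $e$ is earlier, then $A_{e'}\subseteq A_e$. Define the \emph{level} of $e$ to be $\lambda(e)=\lfloor\log|A_e|\rfloor\in[1,\Lambda]$.

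For threads $u$ and $s$ in the same component of $T$, let $\pos_u(s)$ be the layer of the slot of $u$ nearest to the first slot of $s$, with ties broken arbitrarily. Let $e\in E(H)$ use the slot in layer $i$ of its endpoint $u$. We call $e$ \emph{good at $u$} if
\begin{equation}\label{eq:good}
|\{s\in A_e:\pos_u(s)=j\}|\le2m^4\,2^{-|i-j|}\,|A_e|\qquad\text{for all }j\in[m].
\end{equation}
An edge is \emph{good} if it is good at both endpoints.

\begin{claim}\label{clm:good}
All but at most $2|E(G)|/m$ edges of $H$ are good.
\end{claim}
\begin{proof}[Proof of Claim \ref{clm:good}]
Fix a thread $v$, a hub $P$ of $T$ joined to it, and another slot $y$ joined to $P$, in layer $i$ say. Choose a thread $u$ through $y$ uniformly at random.

For each level $\lambda$ occurring at $v$, let $A^\lambda$ be the largest set $A_e$ among the edges $e$ at $v$ of that level. It contains every other such set, and is less than twice as large as any of them. Since $A^\lambda$ is connected and has at most $2^{m^2}$ elements, all the slots of its threads lie within distance $g/4$ of $P$. So do the slots of $u$. This ball in $T$ is a tree, and its paths are the unique shortest paths in $T$.

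Consequently, for $s\in A^\lambda$, we can have $\pos_u(s)=j$ only if $u$ contains the first $|i-j|$ edges of the path from $y$ to the first slot of $s$. This has probability at most $2^{-|i-j|}$. By Markov's inequality, the number of such $s$ exceeds $m^42^{-|i-j|}|A^\lambda|$ with probability at most $m^{-4}$.

There are at most $m^3$ pairs $(j,\lambda)$. So, with probability at least $1-1/m$, the edge $uv$ is either absent from $H$ or good at $u$. Summing over $v$, $P$ and $y$ counts each edge of $G$ once from each end.
\end{proof}

\begin{claim}\label{clm:move}
If $e$ and $e'$ are good at $u$ and use its layers $i$ and $i'$, then
\[
|i-i'|\le|\lambda(e)-\lambda(e')|+10\log m+3 .
\]
\end{claim}
\begin{proof}[Proof of Claim \ref{clm:move}]
We may assume that $A_{e'}\subseteq A_e$. For some $j$, at least $|A_{e'}|/m$ elements $s\in A_{e'}$ have $\pos_u(s)=j$. Applying \eqref{eq:good} to $e'$ and to $e$ gives
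\[
2^{|i'-j|}\le2m^5\qquad\text{and}\qquad2^{|i-j|}\le2m^5|A_e|/|A_{e'}| .
\]
Multiply these inequalities and take logarithms.
\end{proof}

A \emph{window} of length $h$, where $h$ is a power of two, is a set $\{ah,\dots,(a+1)h-1\}$ with $a$ a non-negative integer. For a hub $P$ and a window $W$, let $V(P,W)$ be the set of endpoints of good edges at $P$ with level in $W$. We call $P$ \emph{busy in $W$} if
\[
|V(P,W)|\ge m^{2\varepsilon}h\theta/m .
\]
Since $|V(P,W)|\le2\theta$, no hub is busy in a window of length at least $m$.

\begin{claim}\label{clm:busy}
At most $n/h$ hubs are busy in any window of length $h$.
\end{claim}
\begin{proof}[Proof of Claim \ref{clm:busy}]
Let $S$ be the set of hubs busy in $W$. By Claim \ref{clm:move}, the good edges at any one thread with levels in $W$ use at most $h'=h\lceil14\log m\rceil$ consecutive layers of that thread. Lemma \ref{lma:random}(b) therefore gives
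\[
|S|\,\frac{m^{2\varepsilon}h\theta}{m}\le\sum_{P\in S}|V(P,W)|\le\frac{n\theta}{m}\cdot2m^\varepsilon\left(1+\frac{h'|S|}{n}\right).
\]
For large $m$ we have $2m^\varepsilon h'\le m^{2\varepsilon}h/2$, and so $|S|\le4n/(m^\varepsilon h)\le n/h$.
\end{proof}

Charge each good edge $e$, at a hub $P$, to the pair $(P,W)$, where $W$ is the shortest window containing $\lambda(e)$ in which $P$ is not busy. The length $h$ of this window is less than $2m$. We now count the charges for a fixed $h$.
\begin{itemize}
\item At most $\Lambda/h+1\le3\Lambda/h$ windows of length $h$ contain a level.
\item Each such window is charged together with at most $4n/h$ hubs. This is trivial for $h=1$. Otherwise the hub is busy in one half of the window, and Claim \ref{clm:busy} applies.
\item Each pair receives at most $|V(P,W)|^2/2\le m^{4\varepsilon-2}h^2\theta^2/2$ charges, since $P$ is not busy in $W$.
\end{itemize}
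There are at most $\log m+2$ values of $h$. So the number of good edges is at most
\[
6(\log m+2)\,\Lambda\,m^{4\varepsilon-2}\,n\theta^2\le120(\log m+2)\,m^{-\varepsilon}\,|E(G)|.
\]
Together with Claim \ref{clm:good}, this gives $|E(H)|<\eta|E(G)|$ for large $m$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hard}]
Choose $\varepsilon'\in(0,1/5)$ with $(2-5\varepsilon')/(1+2\varepsilon')>2-\varepsilon$, and let $m=\lfloor(\log k)^{1/(1+2\varepsilon')}\rfloor$. Apply Lemma \ref{lma:tuples} and the construction above with $\varepsilon'$ in place of $\varepsilon$. This takes randomised polynomial time.

If the system is schedulable, Lemma \ref{lma:yes} gives $\log\opt(G)\le m^{1+2\varepsilon'}\le\log k$. If it is scattered, then by Lemmas \ref{lma:random} and \ref{lma:no}, with probability at least $2/3$ every subgraph $H$ as in the theorem satisfies $\log\opt(H)>m^{2-5\varepsilon'}\ge(\log k)^{2-\varepsilon}$.
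\end{proof}

The maximum reachability of a given ordering is computable in polynomial time, so the theorem also applies to algorithms that output orderings. In particular, it gives a negative answer to Open Problem 1 of \cite{EMS}.

\begin{cor}
Unless $\NP\subseteq\BPP$, there is no constant $c$ for which a polynomial-time algorithm always finds an ordering with maximum reachability at most $\opt(G)^c$.
\end{cor}

\subsection{General bounds from small-set expansion}\label{sec:bounds}

For an integer $k\ge2$, put $L_k=1+\lceil\log k\rceil$. We first show that a good ordering leaves a trace in the static graph. The argument is a weighted, deterministic relative of Cohen's bound on the length of least-element lists \cite{Cohen}.

\begin{lma}\label{lma:cohesive}
If $\opt(G)\le k$, then every weighting of $G$ has a $\frac1{2L_k}$-cohesive set of at most $k$ vertices.
\end{lma}

\begin{proof}
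By Observation \ref{obs:basic}, we may assume that all edges and vertices have positive weight. Fix an ordering with maximum reachability at most $k$. Let $S_v(\tau)$ be the set of vertices that reach $v$ using only edges of time at most $\tau$, and let $S_v=S_v(|E|)$. Thus $S_v(0)=\{v\}$.

For $s\in S_v$, set
\[
f_s(v)=\frac1{d(S_v(\tau))},\qquad\text{where $\tau$ is least such that $s\in S_v(\tau)$,}
\]
and set $f_s(v)=0$ otherwise. The support of $f_s$ is $\reach(s)$, so it has at most $k$ elements.

If the edge $uv$ has time $\tau$, then $S_u(\tau)=S_v(\tau)$. For each $s$ in this set, both $f_s(u)$ and $f_s(v)$ are at least $1/d(S_u(\tau))$. Hence
\begin{equation}\label{eq:edge}
\sum_sd(s)\min\{f_s(u),f_s(v)\}\ge1 .
\end{equation}

For a vertex $v$, let $d(v)=a_0<a_1<\dots<a_h=d(S_v)$ be the distinct values of $d(S_v(\tau))$. Then
\[
\sum_sd(s)f_s(v)=1+\sum_{i=1}^h\frac{a_i-a_{i-1}}{a_i}\le1+\ln\frac{d(S_v)}{d(v)} .
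\]
Although an individual set $S_v$ may be large, we have $\sum_vd(S_v)=\sum_sd(s)|\reach(s)|\le k\,d(V)$. By Jensen's inequality and \eqref{eq:edge},
\begin{align*}
\sum_sd(s)\sum_vd(v)f_s(v)&\le(1+\ln k)\,d(V)\le2L_k\,\omega(V)\\
&\le2L_k\sum_sd(s)\sum_{uv\in E}\omega(uv)\min\{f_s(u),f_s(v)\}.
\end{align*}
So some $f_s$ satisfies the hypothesis of Observation \ref{obs:level} with $\gamma=1/(2L_k)$, and one of its level sets is as required.
\end{proof}

For the converse, we cover the edges by a number of packings that does not depend on $|V|$. We combine multiplicative weights \cite{PST} with two standard tools, both of which are also used for cover-decomposition in \cite{BPRS}.
\begin{itemize}
\item The Beck--Fiala theorem \cite{BF}. If a $0/1$ matrix $A$ has at most $b$ ones in each column, then the entries of any rational vector $x$ can be rounded up or down, in polynomial time, so that each entry of $Ax$ changes by at most $b$.
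\item The Moser--Tardos algorithm \cite{MT}. Consider events determined by independent random variables. Suppose that each has probability at most $1/(4b)$ and shares variables with at most $b$ events, itself included. Then an outcome avoiding them all is found using an expected number of resamplings that is at most the number of events.
\end{itemize}

\begin{lma}\label{lma:cover}
Let $\Delta(G)<s\le|V|$ and $0<\gamma\le1/2$. Suppose that a procedure returns, for any rational weighting of $G$, a $\gamma$-cohesive set of at most $s$ vertices. Then we can find:
\begin{enumerate}
\item[(a)] $O(\gamma^{-1}\log(s/\gamma))$ $s$-packings that cover every edge;
\item[(b)] for any $\eta\in(0,1)$, at most $\lceil\gamma^{-1}\ln(1/\eta)\rceil$ $s$-packings that cover all but at most $\eta|E|$ edges.
\end{enumerate}
The number of calls, the bit length of the weights and the remaining running time are polynomial in $|V|$ and $1/\gamma$. The only randomised step comes after all the calls in (a), and takes expected polynomial time.
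\end{lma}

\begin{proof}
Given a weighting, find a $\gamma$-cohesive set $S$, set the weights of all edges meeting $S$ to zero, and repeat until no weight remains. The sets found are disjoint, and each step removes weight at most $d(S)\le\omega(S)/\gamma$. So we obtain an $s$-packing that covers at least a fraction $\gamma$ of the original weight. Applying this repeatedly to the indicator function of the uncovered edges proves (b).

For (a), construct $N=\lceil4\gamma^{-1}\log(2|E|)\rceil$ packings in turn. At each step give the edge $e$ weight $2^{-n_e}$, where $n_e$ is the number of previous packings that cover it. Each step multiplies the total weight by at most $1-\gamma/2$. At the end, $2^{-n_e}\le|E|\,2^{-\gamma N/2}$, and so $n_e\ge\gamma N/4$ for every $e$.

List the sets in these packings, with repetition. Form the matrix with a column for each set and a row for each vertex and each edge, recording containment. Each column has at most $s^2$ ones. Put $R=\lceil8s^2/\gamma\rceil$, and apply the Beck--Fiala theorem to the vector with all entries $R/N$. Reading the rounded entries as multiplicities, we obtain a list $\mathcal S$ of sets of size at most $s$ such that:
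\begin{itemize}
\item each vertex lies in at most $R+s^2\le2R$ members of $\mathcal S$;
\item each edge lies inside at least $\gamma R/4-s^2\ge\gamma R/8$ members of $\mathcal S$.
\end{itemize}

Now perform $r=\lceil128\gamma^{-1}\ln(16Rs^2)\rceil$ independent rounds. In each round, activate each member of $\mathcal S$ independently with probability $1/(8R)$. Form an $s$-packing from the active sets by discarding the vertices that lie in more than one of them.

At most $4R$ members of $\mathcal S$ meet a given edge $e$. In a given round, the probability that exactly one of them is active, and that it contains $e$, is at least
\[
\frac{\gamma R}8\cdot\frac1{8R}\cdot\frac12=\frac\gamma{128}.
\]
So the event that $e$ is never covered has probability at most $1/(16Rs^2)$. This event depends only on the activations of the sets meeting $e$, and each of these sets meets at most $s^2$ edges. The Moser--Tardos algorithm therefore applies with $b=4Rs^2$, and finds $r$ packings that cover every edge.
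\end{proof}

Let $\sigma(G)$ be the least integer $k>\Delta(G)$ such that every weighting of $G$ has a $\frac1{2L_k}$-cohesive set of at most $k$ vertices. This definition makes no reference to time.

\begin{thm}\label{thm:static}
Every graph $G$ satisfies
\[
\sigma(G)\le\opt(G)\le\sigma(G)^{O(\log^2\sigma(G))}.
\]
\end{thm}

\begin{proof}
The first inequality follows from Observation \ref{obs:basic} and Lemma \ref{lma:cohesive}. For the second, apply Lemma \ref{lma:cover}(a) with $s=\sigma(G)$ and $\gamma=1/(2L_s)$, and then Observation \ref{obs:product}.
\end{proof}

\subsection{An approximation algorithm}\label{sec:alg}

It remains to find cohesive sets efficiently. Random walks are a well-known tool for finding small sets of low expansion \cite{ST,KL}. Here the expansion is close to one, and we can afford to lose only a constant factor in cohesion. We achieve this by choosing the length of the walk through an entropy increment, a device familiar from the study of harmonic functions \cite{BDKY}.

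\begin{lma}\label{lma:find}
Let $L=L_k$ and $K=16k(2L+1)(2L)^{2L}$. Given $G$, an integer $2\le k\le|V|$ and a rational weighting, we can in polynomial time either find a $\frac1{64L}$-cohesive set of at most $K$ vertices, or correctly report that $\opt(G)>k$.
\end{lma}

\begin{proof}
Put $p=1/(2L)$, and let $W(u,v)=\omega(uv)/d(u)$ be the transition matrix of the random walk. For each vertex $c$, compute
\[
B_c=\left\{v:\ W^i(c,v)\ge\frac{p^{2L}}{16k}\text{ for some }0\le i\le2L\right\}.
\]
Each row of $W^i$ sums to one, so $|B_c|\le K$. If the $\frac1{32L}$-core of some $B_c$ is non-empty, return it; otherwise report that $\opt(G)>k$. By Observation \ref{obs:core}, it suffices to show that, if $\opt(G)\le k$, then some $B_c$ contains a $\frac1{32L}$-cohesive set.

By Lemma \ref{lma:cohesive} and Observation \ref{obs:core}, there is a non-empty set $P$ of at most $k$ vertices in which each vertex $v$ sends weight $d_P(v)\ge p\,d(v)$ to $P$. Let $Q(u,v)=\omega(uv)/d_P(u)$ be the random walk within $P$. It has stationary distribution $\pi(v)=d_P(v)/d_P(P)$, and $Q\le W/p$ entrywise.

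Choose $c\in P$ with $\pi(c)\ge1/k$, and define
\[
\mu_j=Q^j(c,\cdot),\qquad g_j=\mu_j/\pi,\qquad H_j=\sum_{v\in P}\mu_j(v)\ln g_j(v).
\]
These relative entropies are non-negative, and $H_0\le\ln k\le L$. So there is some $j<2L$ with $H_j-H_{j+1}\le1/2$. Consider the probability distributions on $P\times P$ given by
\[
\alpha(u,v)=\pi(u)Q(u,v)\,g_j(u),\qquad\beta(u,v)=\pi(u)Q(u,v)\,g_{j+1}(v).
\]
The marginals of $\alpha$ are $\mu_j$ and $\mu_{j+1}$, so the relative entropy of $\alpha$ with respect to $\beta$ is exactly $H_j-H_{j+1}$. By Pinsker's inequality, their total variation distance is at most $1/2$. Writing $f=g_j+g_{j+1}$, we deduce that
\begin{equation}\label{eq:overlap}
\sum_{u,v\in P}\pi(u)Q(u,v)\min\{f(u),f(v)\}\ge\frac12,\qquad\sum_{v\in P}\pi(v)f(v)=2 .
\end{equation}

Now set $f(v)$ to zero whenever $\mu_j(v)+\mu_{j+1}(v)<1/(8k)$. Since $|P|\le k$, this reduces the second sum in \eqref{eq:overlap} by at most $1/8$, and hence the first by at most $1/4$. As $\pi(u)Q(u,v)=\omega(uv)/d_P(P)$, the modified function satisfies
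\[
\sum_{uv\in E(G[P])}\omega(uv)\min\{f(u),f(v)\}\ge\frac{d_P(P)}8\ge\frac1{16}\sum_{v\in P}d_P(v)f(v).
\]
Observation \ref{obs:level}, applied in $G[P]$, gives a non-empty subset $S$ of the support of $f$ with
\[
\omega(S)\ge\frac{d_P(S)}{16}\ge\frac{d(S)}{32L}.
\]
Finally, each $v\in S$ has $\mu_i(v)\ge1/(16k)$ for some $i\in\{j,j+1\}$. Therefore $W^i(c,v)\ge p^{2L}/(16k)$, and so $S\subseteq B_c$.
\end{proof}

\begin{thm}\label{thm:alg}
Let $G$ be any graph, and let $L=1+\lceil\log\opt(G)\rceil$.
\begin{enumerate}
\item[(a)] In expected polynomial time we can find an ordering of $G$ with maximum reachability at most $2^{O(L^3\log^2L)}$.
\item[(b)] Given $\eta\in(0,1)$, in deterministic polynomial time we can delete at most $\eta|E(G)|$ edges and order the rest with maximum reachability at most $2^{O(L^2\log L\,\log(2/\eta))}$.
\end{enumerate}
\end{thm}

\begin{proof}
For $k=\Delta(G)+1,\Delta(G)+2,\dots$ in turn, run the relevant part of Lemma \ref{lma:cover} with $\gamma=1/(64L_k)$ and $s=\min\{K,|V|\}$. Use Lemma \ref{lma:find} as the procedure, and move to the next value of $k$ whenever it reports that $\opt(G)>k$. Such reports are always correct, so the run succeeds for some $k\le\opt(G)$.

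For this $k$ we have $\gamma^{-1}=O(L)$ and $\log s=O(L\log L)$. We therefore obtain $O(L^2\log L)$ $s$-packings in case (a), and $O(L\log(2/\eta))$ in case (b). Observation \ref{obs:product} gives the stated bounds.
\end{proof}

Combining Theorems \ref{thm:hard} and \ref{thm:alg}(b) settles the exponent for the relaxed problem.

\begin{cor}
Assume that $\NP\not\subseteq\BPP$, and fix $\eta\in(0,1)$. Consider polynomial-time algorithms that may cancel a fraction $\eta$ of the edges and must order the rest. The infimum of the constants $c$ for which such an algorithm can guarantee maximum reachability $2^{O((\log\opt(G))^c)}$ is equal to $2$.
\end{cor}

\section{General edge classes}\label{sec:general}

When edges must be scheduled in classes, there is no guarantee in terms of the optimum at all.

\begin{prop}
For every constant $K\ge7$, it is $\NP$-hard to distinguish instances of \textsc{Min-Max Reachability Temporal Ordering} with optimum at most $7$ from those with optimum greater than $K$. This holds even if $G$ is a disjoint union of paths and the classes partition $E(G)$.
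\end{prop}

\begin{proof}
It is $\NP$-hard to distinguish $3$-colourable graphs $H$ from those that are not $K$-colourable \cite{FMW}. Create a class $E_x$ for each vertex $x$ of $H$. For each path $x_1,\dots,x_K$ in $H$, add to $G$ a new path with $K$ edges, and put its $i$th edge in $E_{x_i}$.

If $H$ is $3$-colourable, sort the classes by colour. Colours then strictly increase along every temporal path, so such a path has at most three edges. Each vertex therefore reaches at most $7$ vertices.

If $H$ is not $K$-colourable, take any ordering of the classes, and orient each edge of $H$ towards its later end. By the Gallai--Roy theorem, there is a directed path on $K$ vertices. The corresponding path of $G$ is temporal, and its first vertex reaches $K+1$ vertices.
\end{proof}

\section{Conclusions and future work}

For independently schedulable contacts, the smallest achievable worst-case outbreak is governed by the expansion of small sets, up to a quasi-polynomial. An efficient algorithm can achieve a quasi-polynomial bound, and, unless $\NP\subseteq\BPP$, none can achieve a polynomial one.

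The remaining gap concerns the last few edges. Covering all but a fixed fraction of the edges takes $O(\log k)$ packings, whereas our method needs roughly $\log^2k$ packings to cover them all.

\begin{openproblem}
Can maximum reachability $2^{(\log\opt(G))^{2+o(1)}}$ be achieved in polynomial time without cancelling any edges?
\end{openproblem}

It would also be good to derandomise the reduction in Theorem \ref{thm:hard}. Finally, our hard instances have large degree, and we do not know the best approximation ratio as a function of $\Delta$ alone. In particular, we do not know whether the ratio $2^{\Delta+1}/(\Delta+1)$ of \cite{EMS} can be improved to $2^{o(\Delta)}$.

\end{document}
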